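# The contact number problem for separable sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every dimension $d$ and all sufficiently large $n$, no totally separable packing of $n$ congruent balls in $\mathbb R^d$ has more contacts than the best packing centred on $\mathbb Z^d$. For all $n$ and $d$, every locally separable packing has at most $dn-dn^{1-1/d}$ contacts, and the constant $d$ in the second term is optimal. When $n$ is the size of a lattice box whose sides differ by at most one, that box is the unique optimal locally separable packing.

## 1. Introduction

All balls have diameter $1$, a packing is identified with its set of centres, and $d\ge2$. A packing is *totally separable* (TS) if any two balls can be separated by a hyperplane that misses the interior of every ball [FF]. It is *locally separable* (LS) if each ball, together with the balls touching it, forms a TS packing [B2]. Let

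$$c_{\mathbb Z}(n,d)\le c_{TS}(n,d)\le c_{LS}(n,d)$$

be the largest numbers of touching pairs among $n$ balls centred on $\mathbb Z^d$, in a TS packing, and in an LS packing, respectively.

### Previous results

The lattice quantity is known exactly [AB, AL]. In the plane all three quantities equal $\lfloor 2n-2\sqrt n\rfloor$ [BSS, B2].

Bezdek, Szalkai and Szalkai [BSS] asked whether $c_{TS}(n,3)=c_{\mathbb Z}(n,3)$. They also posed the problem of bounding $c_{TS}(n,d)$ in the form $dn-Cn^{1-1/d}$. Bezdek [B2] conjectured that $c_{TS}=c_{LS}$. See [BL] for a survey. To my knowledge, the best previous constants are:

| Class | $C$ | Source |
|---|---|---|
| TS, $d=3$ | $1.346$ | [BSS] |
| LS, $d=3$ | $1.206$ | [B2] |
| LS, $d\ge3$ | $d^{-(d-3)/2}\,\hat\delta_d^{-(d-1)/d}$ | [B2] |

Here $\hat\delta_d\ge 2^{-d}$ is a local packing density, so the last constant tends to $0$ as $d\to\infty$. We obtain the optimal value $C=d$, and exact results.

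### New results

A finite graph drawn with straight edges on distinct points of $\mathbb R^d$ is *non-acute* if any two edges with a common endpoint form an angle of at least $\pi/2$. Edge lengths are arbitrary and crossings are allowed. Contact graphs of LS packings are non-acute, because the only hyperplane separating two touching balls is their common tangent hyperplane.

Write $n=k^{d-s}(k+1)^s$, with an integer $k\ge1$ and a real $s\in[0,d)$, and put

$$b_d(n)=n\left(\frac{d-s}{k}+\frac{s}{k+1}\right).$$

By AM–GM, $b_d(n)\ge dn^{1-1/d}$.

**Theorem 1.** A non-acute graph on $n$ points of $\mathbb R^d$ has at most $dn-b_d(n)$ edges. In particular,

$$c_{LS}(n,d)\le dn-dn^{1-1/d}\quad\text{for all } n.$$

If $s$ is an integer, then $c_{LS}(n,d)=c_{TS}(n,d)=c_{\mathbb Z}(n,d)=dn-b_d(n)$, and every optimal LS packing is congruent to the box $\{1,\dots,k\}^{d-s}\times\{1,\dots,k+1\}^s$.

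Together with the lattice construction (6) below, this gives

$$c_{LS}(n,d)=dn-dn^{1-1/d}+O_d(n^{1-2/d}).$$

**Theorem 2.** For every $d$ there is $n_0(d)$ such that $c_{TS}(n,d)=c_{\mathbb Z}(n,d)$ for all $n\ge n_0(d)$.

Theorem 2 answers the question of [BSS], in every dimension, for all but finitely many $n$. I do not compute $n_0(d)$ or settle all smaller $n$. Bezdek's conjecture is proved for the box numbers in Theorem 1, and up to $O_d(n^{1-2/d})$ for other $n$.

### Method

We start from Bezdek's idea in [B1]: treat missing contacts as surface area, decompose into Voronoi cells, make a local estimate from the contact directions, and apply isoperimetry. The Euclidean isoperimetric inequality loses a constant here, since its extremal body is a ball. An inequality whose extremal body is a cube normally requires fixed coordinate axes, which a general packing does not have.

We therefore use weighted Voronoi cells of equal *Gaussian* measure. This measure is a product in every orthonormal frame, so the local estimate can be sharp in all orientations at once.

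Weighted Voronoi cells of this kind underlie the discrete isoperimetric arguments of Hamamuki [H] and Gomez and Petrache [GP] for fixed periodic graphs. The path weights in Section 3 resemble those in Yu and Zhao's work on joints [YZ]. The main new ingredient is Lemma 4.

## 2. A Gaussian comparison with boxes

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$ and $\Phi$ the standard normal distribution function.

Let $(Y_j)_{j\in J}$ be a centred Gaussian vector, possibly degenerate, with unit variances and covariances $c_{ij}\le0$ for $i\ne j$. Define

$$g(a)=\Pr\big(Y_j\le\Phi^{-1}(a_j)\text{ for all }j\big),\qquad R(a)=\frac{g(a)}{\prod_j a_j}.$$

Fix $j$ and write $Y_i=c_{ij}Y_j+Z_i$, with $(Z_i)$ independent of $Y_j$. Given $Y_j=z$, the probability $S_j(z)$ that all the other constraints hold is nondecreasing in $z$. Since $g(a)=\int_0^{a_j}S_j(\Phi^{-1}(v))\,dv$, we obtain:

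**(M)** In each variable separately, $g$ is convex and vanishes at $0$. Hence $R$ is nondecreasing in each variable, and $R\le R(1,\dots,1)=1$.

The last assertion is a case of Slepian's inequality. For $T\subset J$ put

$$\nu(T)=2^{|T|}\Pr(Y_j\le0\text{ for all }j\in T).$$

This is the value of $R$ when $a_j=1/2$ on $T$ and $a_j=1$ elsewhere. By (M), $\nu$ is nonincreasing under inclusion.

**Lemma 3.** Let $T$ be a random subset of $J$ that contains each given pair of indices with probability at least $\theta$. Then

$$1-\mathbb E\,\nu(T)\ge\theta\,(1-\nu(J)).$$

*Proof.* Multiply the off-diagonal covariances by $\tau\in[0,1]$, and call the resulting function $\nu_\tau$. It is continuous in $\tau$, and $\nu_0\equiv1$. For $\tau<1$ the vector is nondegenerate, and Plackett's differentiation formula [P] gives

$$-\frac{d}{d\tau}\nu_\tau(T)=\sum_{\{i,j\}\subset T}\frac{2|c_{ij}|}{\pi\sqrt{1-\tau^2c_{ij}^2}}\;\nu_\tau^{ij}(T\setminus\{i,j\}).$$

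Here $\nu^{ij}_\tau$ is defined like $\nu$, using the conditional law given $Y_i=Y_j=0$.

Conditioning on $Y_i=0$ replaces a covariance $c_{kl}$ by $c_{kl}-c_{ki}c_{li}/c_{ii}$. It therefore preserves both centring and nonpositivity of the off-diagonal covariances. After normalising the variances, (M) gives

$$\nu^{ij}_\tau(T\setminus\{i,j\})\ge\nu^{ij}_\tau(J\setminus\{i,j\}).$$

Hence $-\frac d{d\tau}\mathbb E\,\nu_\tau(T)\ge-\theta\frac d{d\tau}\nu_\tau(J)$. Integrate over $\tau$. ∎

Now consider unit vectors $u_j\in\mathbb R^d$ with pairwise nonpositive inner products. A *block* is a connected component of the graph that joins non-orthogonal vectors. Different blocks are orthogonal.

We recall a standard fact: a block of rank $r$ consists either of $r$ independent vectors, or of $r+1$ vectors with a linear dependence whose coefficients are all positive. Indeed, if $\sum\mu_ju_j=0$, then

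$$\Big\|\sum|\mu_j|u_j\Big\|^2\le\Big\|\sum\mu_ju_j\Big\|^2=0.$$

If $\mu_i=0$, taking the inner product with $u_i$ shows that $\mu_j=0$ for every neighbour $j$ of $i$. So every nonzero dependence in a block has full support, and the dependence is unique up to scaling.

In particular there are at most $2d$ vectors. If there are $2d$, they form an orthonormal basis together with its negatives.

**Lemma 4.** Let $u_j\in\mathbb R^d$ be unit vectors with pairwise nonpositive inner products, and let $t_j\in\mathbb R$. Suppose that

$$K=\{\xi:\langle\xi,u_j\rangle\le t_j\text{ for all }j\}$$

has positive measure. Then the indices can be partitioned into $d$ groups $J_1,\dots,J_d$, each of size $0$, $1$ or $2$, such that the numbers

$$\beta_i=1-\sum_{j\in J_i}\big(1-\Phi(t_j)\big)$$

are positive and

$$\gamma(K)\le\beta_1\cdots\beta_d.$$

For the partition constructed below, equality implies that every block is a single vector or an antipodal pair, and that the nonempty groups are the blocks.

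*Proof.* Put $Y_j=\langle\xi,u_j\rangle$, where $\xi$ has law $\gamma$, and put $a_j=\Phi(t_j)$. Different blocks are independent, and their ranks sum to at most $d$. So it suffices to treat one block of rank $r$ using $r$ groups. Unused groups are left empty.

For an independent block, use singletons and (M).

For a dependent block, write $\sum_{j=0}^r\mu_ju_j=0$ with all $\mu_j>0$, and order the indices so that $t_0\ge t_1\ge\dots\ge t_r$. We claim that

$$g(a)\le(a_0+a_1-1)\prod_{j=2}^ra_j. \tag{1}$$

The groups $\{0,1\},\{2\},\dots,\{r\}$ then work, with positivity following from $g(a)>0$.

*Case 1: $t_1\le0$.* The triangle inequality gives $\mu_0\le\sum_{j\ge1}\mu_j$. If $t_0$ is replaced by $-t_1$, then $\sum\mu_jt_j\le0=\sum\mu_jY_j$, so the constraints define a null set. Thus $g$ vanishes when its zeroth argument is $1-a_1$, and consequently $1-a_1<a_0<1$. By (M),

$$g(a)\le\frac{a_0+a_1-1}{a_1}\,g(1,a_1,\dots,a_r)\le(a_0+a_1-1)\prod_{j\ge2}a_j.$$

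*Case 2: $t_1>0$.* Put $\rho_j=(1-a_j)/a_j$. Then (1) says that $R(a)\le1-\rho_0\rho_1$. By (M), we may first raise $a_2,\dots,a_r$ to $a_1$. Now $0<\rho_0\le\rho_1=\dots=\rho_r<1$. Convexity of $g$ on $[1/2,1]$ gives, in each variable,

$$R\le\rho_j\,R|_{a_j=1/2}+(1-\rho_j)\,R|_{a_j=1}.$$

Applying this for $j=0,\dots,r$ yields $R(a)\le\mathbb E\,\nu(T)$, where $T$ contains each $j$ independently with probability $\rho_j$. Since $\sum\mu_jY_j=0$, we have $\nu(\{0,\dots,r\})=0$. Lemma 3 with $\theta=\rho_0\rho_1$ proves (1).

*Strictness.* Suppose the block is neither a singleton nor an antipodal pair. If it is independent, call any one index $0$. The section of its polyhedron at $Y_0=z$, when it has interior, is a simplicial cone or a simplex, times a subspace. Every remaining constraint defines a facet of this section. As $z$ increases, no facet moves inward and at least one moves outward. Hence $S_0$ is strictly increasing once it is positive, and $g$ is strictly convex in its zeroth variable near $a_0$. Each case above uses convexity on an interval with $a_0$ in its interior, so the inequality is strict. ∎

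## 3. Proof of Theorem 1

For integers $k\ge1$ put

$$\lambda_k=\frac1{k(k+1)\log(1+1/k)},\qquad \alpha_k=\frac1k+\lambda_k\log k=\frac1{k+1}+\lambda_k\log(k+1).$$

Note that $\frac1{k+1}<\lambda_k<\frac1k$. The line $\alpha_k-\lambda_kx$ is the secant of $e^{-x}$ at $\log k$ and $\log(k+1)$. By convexity, every positive integer $\ell$ satisfies

$$1/\ell\ge\alpha_k-\lambda_k\log\ell, \tag{2}$$

with equality only for $\ell\in\{k,k+1\}$. Also

$$b_d(n)=\max_{k\ge1}\ n(d\alpha_k-\lambda_k\log n), \tag{3}$$

and the maximum is attained when $k^d\le n<(k+1)^d$.

Let $G$ be a non-acute graph with vertex set $X$, where $|X|=n$, and with $e$ edges.

**Cells.** For weights $w\in\mathbb R^X$, put $f_x(\xi)=\langle\xi,x\rangle-w_x$ and

$$V_x=\{\xi:f_x(\xi)\ge f_y(\xi)\text{ for all }y\in X\}.$$

These cells tile $\mathbb R^d$. We can choose $w$ so that $\gamma(V_x)=1/n$ for all $x$ (compare [AHA]). To see this, minimise $\int\max_xf_x\,d\gamma$ subject to $\sum w_x=0$. The function is at least $\max_x(-w_x)$, so a minimum exists. Its partial derivatives are $-\gamma(V_x)$, and at the minimum they are equal.

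For an edge $xy$ put

$$u_{xy}=\frac{y-x}{\|y-x\|},\qquad t_{xy}=\frac{w_y-w_x}{\|y-x\|}.$$

Then

$$V_x\subset K_x:=\{\xi:\langle\xi,u_{xy}\rangle\le t_{xy}\text{ for all neighbours }y\text{ of }x\}.$$

Lemma 4 divides the edges at $x$ into $d$ groups, with positive weights $\beta_{x,i}$ satisfying $\prod_i\beta_{x,i}\ge1/n$.

**Paths.** Split each vertex into $d$ copies, one for each group, and attach each edge to the corresponding copies of its endpoints. The new graph has $dn$ vertices, $e$ edges and maximum degree at most $2$.

Since $t_{yx}=-t_{xy}$, we have $(1-\Phi(t_{xy}))+(1-\Phi(t_{yx}))=1$. Thus the total weight of a component equals its number of vertices minus its number of edges. The weights are positive, so every component is a path, possibly a single vertex, of total weight $1$. There are therefore $dn-e$ paths.

Let $\ell_1,\ell_2,\dots$ be their numbers of vertices, so that $\sum\ell_j=dn$. Applying AM–GM on each path gives

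$$n^{-n}\le\prod_{x,i}\beta_{x,i}\le\prod_j\ell_j^{-\ell_j}.$$

Hence $\sum\ell_j\log\ell_j\le n\log n$. With $k^d\le n<(k+1)^d$, (2) and (3) give

$$dn-e=\sum_j1\ge\sum_j\ell_j(\alpha_k-\lambda_k\log\ell_j)\ge b_d(n).$$

When $s$ is an integer, the stated box attains this bound.

**Equality.** Suppose $dn-e=b_d(n)$. Then:

- every path has $k$ or $k+1$ vertices, with equal weights;
- $V_x=K_x$, since these closed convex sets have the same positive measure;
- equality holds in Lemma 4 at every vertex.

So each cell is a product of proper intervals on orthogonal axes, times a subspace. Its facets correspond to the edges at $x$. The facet corresponding to $xy$ is $V_x\cap V_y$, so it is also a whole facet of $V_y$.

It follows that $G$ is the facet-adjacency graph of the tiling, and is connected. Adjacent cells have the same axes, and the same intervals on all axes but one. On that remaining axis their intervals have equal Gaussian measure, because those measures are weights on the same path.

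Thus all cells have the same axes, and each axis is cut into $k$ or $k+1$ intervals of equal measure. (An unused axis corresponds to one-vertex paths and is uncut.) The tiling is the product of these partitions. So $G$ is a rectangular grid with sides $k$ or $k+1$ and edges parallel to the axes. If all edges have length $1$, then $X$ is congruent to the stated box. ∎

## 4. Comparison with the lattice

For a packing $X\subset\mathbb R^d$ with $e(X)$ contacts, define its *deficit* by $D(X)=d|X|-e(X)$. Put $p_r(n)=rn-c_{\mathbb Z}(n,r)$, so that $p_1(n)=1$. Theorem 2 asserts that $D(X)\ge p_d(|X|)$ for all large TS packings.

We use two published results.

**(N) Nested optimisers [AB; see also AL].** For every $r$ there are sets $A_1\subset A_2\subset\cdots\subset\mathbb Z^r$ with $|A_n|=n$ and $e(A_n)=c_{\mathbb Z}(n,r)$.

**(LW) The Loomis–Whitney inequality and its stability [LW, EFKY].** Let $A\subset\mathbb Z^d$ be finite, and let $\pi_j$ delete coordinate $j$. Then $|A|\le\prod_j|\pi_jA|^{1/(d-1)}$. If $|A|\ge(1-\varepsilon)\prod_j|\pi_jA|^{1/(d-1)}$, then there is a product $B=I_1\times\dots\times I_d$ of finite subsets of $\mathbb Z$ with $|A\triangle B|\le C_d\,\varepsilon|A|$.

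Stacking the nested optimisers of $\mathbb Z^{r-1}$ in decreasing order of size shows that, for $r\ge2$ and every partition $n=\sum n_i$,

$$p_r(n)\le\max_in_i+\sum_ip_{r-1}(n_i). \tag{4}$$

In a TS packing, the *wall* of a contact edge is its perpendicular bisector. If $x$ and $x+u$ touch, then

$$\text{no centre }y\text{ satisfies }0<\langle y-x,u\rangle<1. \tag{5}$$

Consequently an edge that meets a wall is perpendicular to it and is bisected by it. In other words, an edge meets only its own wall.

Call a TS packing *$r$-colourable* if its walls can be given colours from $\{1,\dots,r\}$ and positive sides with the following property. When each edge takes the colour of its wall and is directed towards the positive side, every vertex has at most one incoming and at most one outgoing edge of each colour.

**Lemma 5.** An $r$-colourable TS packing of $n$ balls has at most $c_{\mathbb Z}(n,r)$ contacts. Moreover, for each $n$ and $r\ge2$, some partition gives equality in (4).

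*Proof.* A directed walk crosses walls only in the positive direction. Thus the edges of colour $r$ form disjoint directed paths, which cover the vertices if we include one-vertex paths. This proves the case $r=1$.

For $r\ge2$, the walls of colour $r$ divide the centres into classes, of sizes $n_i$. Edges of other colours stay within classes. Each path meets each class at most once, so there are at least $\max n_i$ paths. By induction,

$$e(X)\le n-\max_in_i+\sum_ic_{\mathbb Z}(n_i,r-1)\le c_{\mathbb Z}(n,r),$$

where the last step is (4). Applying this to an optimal subset of $\mathbb Z^r$, coloured by coordinate direction, gives the equality statement. ∎

The first $n$ points, in lexicographic order, of a lattice cube of side $\lceil n^{1/r}\rceil$ meet each axis-parallel line in an interval. Their deficit is the number of such lines that meet them. With Theorem 1, this gives

$$rn^{1-1/r}\le p_r(n)\le r\lceil n^{1/r}\rceil^{r-1}. \tag{6}$$

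Next we show that adding $m$ balls to a large lattice packing costs less than the deficit of any separate cluster of $m$ balls.

**Lemma 6.**

(a) $p_r(m)<b_{r+1}(m)$ for all $r,m\ge1$.

(b) There is $\eta=\eta(d)>0$ such that, whenever $1\le m\le\eta n$,

$$p_d(n)\le p_d(n-m)+b_d(m)-\eta\, m^{1-1/d}.$$

*Proof.* (a) For $r=1$ we have $1<2\le b_2(m)$. Let $r\ge2$ and $k^r\le m<(k+1)^r$. Let $N\le m$ be the largest number of the form $k^{r-s}(k+1)^s$ with an integer $0\le s<r$. Put $m'=m-N$ and $\theta=m'/m$. Then $m'<N/k$ and $\theta<1/(k+1)$.

Apply (4) with $k$ parts of size $N/k$ and one of size $m'$, omitting terms involving $m'$ if it is zero. Using boxes for the first parts and induction for the last, we get

$$p_r(m)\le b_r(N)+b_r(m').$$

All the numbers $\lambda_k$ are less than $1$. So (3) gives $b_r(j)/j\le b_r(m)/m+\log(m/j)$ for $1\le j\le m$. Since $N\log(m/N)\le m'$,

$$p_r(m)-b_r(m)\le m\theta\Big(1+\log\frac1\theta\Big)<m\,\frac{1+\log(k+1)}{k+1}<m\alpha_k.$$

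Finally, $b_r(m)+m\alpha_k\le b_{r+1}(m)$ by (3).

(b) Assume $m\le n/2$. Choose a partition $n-m=\sum n_i$ giving equality in (4) for $r=d$, and let $M=\max n_i$. By (6),

$$p_d(n-m)\ge\sum_in_i^{1-1/(d-1)}\ge(n-m)M^{-1/(d-1)}.$$

Hence $M\ge c\,n^{1-1/d}$ for some $c=c(d)>0$.

Append $\lfloor m/M\rfloor$ parts of size $M$ and one part for the remainder. By (4) and (6),

$$p_d(n)-p_d(n-m)\le C\big(mn^{-1/d}+m^{1-1/(d-1)}\big),$$

where $C=C(d)$. There are $m_*$ and $\eta_*>0$ such that, for $m_*\le m\le\eta_*n$, the right side is at most $m^{1-1/d}\le b_d(m)-m^{1-1/d}$.

If $m<m_*$ and $n$ is large, then $m\le M$, and the increase is at most $p_{d-1}(m)$. By (a), this is strictly less than $b_d(m)$. There are only finitely many such $m$, so a sufficiently small $\eta$ works in both ranges. ∎

## 5. Proof of Theorem 2

Suppose that, for an infinite sequence of $n$, there are TS packings $X$ with $|X|=n$ and $D(X)<p_d(n)$. All asymptotic notation refers to this sequence, with $d$ fixed. Put $L=n^{1/d}$ and $h=L/2$. By (6),

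$$D(X)\le(d+o(1))L^{d-1}. \tag{7}$$

### Step 1. Almost all centres lie in one lattice

Call a vertex *full* if it has degree $2d$. At most $2D(X)=o(n)$ vertices are not full. The neighbours of a full vertex $x$ are $x\pm\mathbf e_j$ for an orthonormal basis $(\mathbf e_j)$. They determine an affine lattice $\Lambda(x)=x+\sum\mathbb Z\mathbf e_j$. A *grain* is a class of full vertices with the same $\Lambda(x)$. A *rod* is a maximal straight path of the contact graph that contains a full vertex.

Let $z$ lie on the rod through a full vertex $x$ in direction $\mathbf e_1$, and let $z+v$ be a neighbour of $z$. Applying (5) to the edges at $x$ gives $v_j\in\{0,\pm1\}$ for $j\ge2$. Since $v$ is a unit vector, it belongs to $\{\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$.

This has two consequences. First, all full vertices of a rod belong to the same grain. Second, at most $2d-\deg z$ rods end at any vertex $z$, because their continuations are distinct unused directions of one frame. Each rod has two ends, so there are at most $D(X)$ rods.

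For a grain $A$, in its own coordinates, every axis-parallel line meeting $A$ carries a rod through a point of $A$. By (LW) and AM–GM,

$$D(X)\ge\#\{\text{rods}\}\ge\sum_A\sum_j|\pi_jA|\ge d\sum_A|A|^{1-1/d}. \tag{8}$$

The last sum is at least $(n-o(n))/\max|A|^{1/d}$. So (7) shows that the largest grain, henceforth called $A$, has $n-o(n)$ points. Take its lattice to be $\mathbb Z^d$.

### Step 2. The grain is close to a cube

By (7), (8) and (LW), $|\pi_jA|\sim L^{d-1}$ for each $j$. Moreover, on all but $o(L^{d-1})$ axis-parallel lines meeting $A$, the points of $A$ lie on a single rod.

By (LW), there is $B=I_1\times\dots\times I_d$ with $|A\triangle B|=o(n)$. Since $|I_j|\,|\pi_jA|\ge|A\cap B|$, each $|I_j|$ is at least $(1-o(1))L$. Their product is asymptotic to $L^d$, so $|I_j|\sim L$.

We can therefore choose a positive integer $\sigma=o(L)$ such that all but $o(L^{d-1})$ axis-parallel lines meeting $B$ are *good*. This means that they contain fewer than $\sigma$ points of $B\setminus A$, and that their points of $A$ lie on one rod.

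Delete the first $\sigma$ and last $\sigma$ elements of $I_j$, and let $Q_j$ be the real interval spanned by the rest. On a good line in direction $j$, the rod covers the coordinate range $Q_j$. There are $(1-o(1))L^{d-1}$ such disjoint rods, and together they contain at most $n$ vertices. Hence $|Q_j\cap\mathbb Z|\le(1+o(1))L$. Also $Q_j$ contains $|I_j|-2\sigma\sim L$ elements of $I_j$.

Thus the box $Q=\prod Q_j$ has sides asymptotic to $L$ and contains all but $o(n)$ points of $A$. Translate its centre to the origin. We have proved:

1. Only $o(n)$ points of $X$ lie outside $[-h,h]^d$.
2. For all but $o(L^{d-1})$ axis-parallel lattice lines meeting $Q$, a rod covers the whole intersection of the line with $Q$.

### Step 3. Oblique walls avoid the inner cube

Fix $\delta=1/(7d^{3/2})$. Call a wall *oblique* if its normal is not parallel to a coordinate axis. We claim that, for large $n$, no oblique wall meets $[-(1-\delta)h,(1-\delta)h]^d$.

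Suppose a wall $H$ with unit normal $u$ meets this cube at $\xi$. Choose $j$ with $|u_j|$ maximal. Consider the lattice lines in direction $j$ whose other coordinates are each within $\delta h/(2d)$ of those of $\xi$. They meet $H$ within sup-norm distance $\delta h/2$ of $\xi$, hence inside $Q$ for large $n$.

The number of these lines is at least a positive constant times $L^{d-1}$. By Step 2, one of them carries a rod that meets $H$. An edge meets only its own wall, so $H$ is perpendicular to axis $j$. This proves the claim.

### Step 4. The packing is colourable in a slightly larger cube

We show that, for large $n$, every subset of $X\cap[-(1+\delta)h,(1+\delta)h]^d$ is $d$-colourable.

Colour each wall by an index $i$ for which the $i$th coordinate of its unit normal has largest absolute value. Its positive side is the side towards which coordinate $i$ increases.

Fix a vertex $x$ in the larger cube. For the following computation, reflect coordinates so that all $x_j\ge0$. Let an edge at $x$ have an oblique wall $\{\xi:\langle\xi,u\rangle=c\}$, with $\|u\|=1$ and $c>0$. Put $N(u)=\sum_j\max(-u_j,0)$. Step 3 gives $c>(1-\delta)h\|u\|_1$. For large $n$, therefore,

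$$(1-2\delta)h\|u\|_1\le c-\tfrac12\le\langle x,u\rangle\le(1+\delta)h\big(\|u\|_1-N(u)\big).$$

It follows that

$$N(u)\le3\delta\sqrt d<\frac1{2d}.$$

A non-oblique wall has a unit normal with $N(u)=0$. Thus every edge direction at $x$ is $\pm u$ for some unit vector $u$ with $N(u)<1/(2d)$. If the edge has colour $i$, then $|u_i|\ge1/\sqrt d>N(u)$, so $u_i\ge1/\sqrt d$.

Suppose two edges at $x$ have colour $i$ and are both incoming or both outgoing. The $i$th coordinates of their directions from $x$ have the same sign. So these directions are $u,u'$ or $-u,-u'$, with $u,u'$ as above. But

$$\langle u,u'\rangle\ge\frac1d-N(u)-N(u')>0,$$

which contradicts non-acuteness. The colouring is therefore valid.

### Step 5. The remaining centres

For integers $t\ge0$, let

$$Y_t=\{x\in X:\|x\|_\infty>h+t\},\qquad m_t=|Y_t|.$$

By Step 2, $m_t\le m_0=o(n)$. For $0\le t\le\delta h$, Step 4 and Lemma 5 give

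$$D(X\setminus Y_t)\ge p_d(n-m_t).$$

In particular $m_t\ge1$, since $D(X)<p_d(n)$.

Every edge between $Y_t$ and its complement has an endpoint in $Y_t\setminus Y_{t+1}$. So there are at most $2d(m_t-m_{t+1})$ such edges. Applying Theorem 1 to $Y_t$, and then Lemma 6(b), gives

$$\begin{aligned}
p_d(n)>D(X)&\ge p_d(n-m_t)+b_d(m_t)-2d(m_t-m_{t+1})\\
&\ge p_d(n)+\eta\,m_t^{1-1/d}-2d(m_t-m_{t+1}).
\end{aligned}$$

By concavity,

$$m_t^{1/d}-m_{t+1}^{1/d}\ge\frac{m_t-m_{t+1}}{d\,m_t^{1-1/d}}\ge\frac{\eta}{2d^2}.$$

Summing over $0\le t\le\delta h$ gives $m_0^{1/d}\ge\eta\delta h/(2d^2)$. This contradicts $m_0=o(n)$ and proves Theorem 2. ∎
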